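\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bb#1{\mathbb{#1}}
\def\scr#1{\mathscr{#1}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand\ee{\varepsilon}
\newcommand\one{\mathbf 1}

\begin{document}

\title[A short construction of the target harmonic measure]
{Conditioned random walks on linear groups: a short construction of the target harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grama, Quint and Xiao constructed the target harmonic measure of a centered random walk on the
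general linear group by developing a theory of random walks with perturbations depending on the
future. We give a short proof of their theorem, under the same assumptions, which needs neither
that theory nor the dual walk. The main step is a deterministic inequality for the effect of
deleting the first increment of a path. Its error terms telescope. The only results on random
matrices that we use are Furstenberg's formula, Le Page's contraction estimate and the central
limit theorem. The proof also gives the rate of convergence $n^{-1/2}\log^2 n$ for Lipschitz
test functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}\label{sec-intro}

\subsection{Notation and background}
Let $\bb V$ be a Euclidean space, $\bb G=\mathrm{GL}(\bb V)$, and let $\bb X=\bb P(\bb V)$ be the
projective space, with the distance
$d(\bb Rv,\bb Rw)=\|v\wedge w\|/(\|v\|\|w\|)\leq 1$. For $g\in\bb G$ and $x=\bb Rv\in\bb X$, put
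\[
\sigma(g,x)=\log\frac{\|gv\|}{\|v\|},\qquad \kappa(g)=\log\max\{\|g\|,\|g^{-1}\|\},
\]
so that $|\sigma(g,x)|\leq\kappa(g)$. Take independent random elements $g_1,g_2,\ldots$ of $\bb G$
with a common law $\mu$. For $x\in\bb X$, set $X_0^x=x$, $S_0^x=0$ and, for $n\geq1$,
\[
X_n^x=g_n\cdots g_1x,\qquad Y_n^x=\sigma(g_n,X_{n-1}^x),\qquad
S_n^x=Y_1^x+\cdots+Y_n^x=\sigma(g_n\cdots g_1,x).
\]
Let $\Gamma_\mu$ be the closed semigroup generated by the support of $\mu$. The following
conditions, which are those of \cite{GQX-I}, are in force throughout the paper.
\begin{itemize}
\item[(H1)] $\Gamma_\mu$ is proximal (one of its elements has a unique eigenvalue of maximal
modulus, which is algebraically simple) and strongly irreducible (it preserves no finite union of
proper non-zero subspaces).
\item[(H2)] $\bb E e^{\alpha\kappa(g_1)}<\infty$ for some $\alpha>0$.
\item[(H3)] The Lyapunov exponent $\lambda_\mu$, that is, the almost sure limit of $S_n^x/n$,
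is zero.
\end{itemize}

For $t\in\bb R$, the exit times of the walk and of its opposite are
\[
\tau_{x,t}=\inf\{k\geq1: t+S_k^x<0\},\qquad \check\tau_{x,t}=\inf\{k\geq1: t-S_k^x<0\}.
\]
We study the measures on $\bb X\times\bb R$ given, for $n\geq1$ and $x\in\bb X$, by
\begin{align*}
\rho_{n,x}(h)&=\int_0^\infty t\,\bb E\big(h(X_n^x,t+S_n^x);\ \tau_{x,t}>n-1\big)\,dt,\\
\check\rho_{n,x}(h)&=\int_0^\infty t\,\bb E\big(h(X_n^x,t-S_n^x);\ \check\tau_{x,t}>n-1\big)\,dt,
\end{align*}
where $\bb E(Z;B)$ means $\bb E(Z\one_B)$.

For a walk on $\bb R$ with independent increments, time reversal shows that these measures
converge, and that the density of the limit is the harmonic function of the killed reversed walk.
For products of random matrices, convergence is the main theorem of Grama, Quint and Xiao
\cite{GQX-I}. They call the limit the \emph{target harmonic measure}. It describes the end point
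of the walk in their conditioned local limit theorem \cite{GQX-II}. Our purpose is to give a short
proof of its existence.

\subsection{Statement of the main results}
The following statement is \cite[Theorem 1.2]{GQX-I}.

\begin{theorem}\label{thm-main}
Under {\rm (H1)--(H3)}, there are Radon measures $\rho$ and $\check\rho$ on $\bb X\times\bb R$
such that, for every continuous compactly supported function $h$ on $\bb X\times\bb R$,
\[
\lim_{n\to\infty}\sup_{x\in\bb X}|\rho_{n,x}(h)-\rho(h)|=0,\qquad
\lim_{n\to\infty}\sup_{x\in\bb X}|\check\rho_{n,x}(h)-\check\rho(h)|=0.
\]
\end{theorem}

Our proof comes with an explicit rate. For $a\in\bb R$, let $\scr H_a$ be the set of continuous
functions $h:\bb X\times\bb R\to[0,1]$ which vanish outside $\bb X\times[a,a+1]$ and satisfy
$|h(x,u)-h(y,u)|\leq d(x,y)$ for all $x,y\in\bb X$ and $u\in\bb R$.

\begin{theorem}\label{thm-rate}
Under {\rm (H1)--(H3)}, there is $C>0$ such that, for all $a\in\bb R$, $h\in\scr H_a$,
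$x\in\bb X$ and $n\geq2$,
\begin{equation}\label{eq-rate}
|\rho_{n,x}(h)-\rho(h)|\leq C(1+|a|)\frac{\log^2n}{\sqrt n}.
\end{equation}
\end{theorem}

We also recover the properties of $\rho$ found in \cite[Corollaries 1.3--1.6]{GQX-I}. Write $\nu$
for the $\mu$-stationary probability measure on $\bb X$, and
$Ph(x,t)=\bb E h(X_1^x,t+S_1^x)$.

\begin{corollary}\label{cor-harm}
Under {\rm (H1)--(H3)}, the marginal of $\rho$ on $\bb R$ has a non-decreasing density $W$, and
$\rho(h)=\rho(\one_{\{t\geq0\}}Ph)$ for every Borel function $h\geq0$ on $\bb X\times\bb R$.
\end{corollary}

The next corollary shows in particular that $\rho\neq0$.

\begin{corollary}\label{cor-plus}
Under {\rm (H1)--(H3)}, for every continuous compactly supported $h$,
\[
\lim_{t\to\infty}\frac1t\int h(y,u-t)\,\rho(dy,du)=\int h(y,u)\,\nu(dy)\,du.
\]
Moreover, $W(t)/t\to1$ as $t\to\infty$.
\end{corollary}

Conditions (H1)--(H3) allow one \emph{trivial case}: $\dim\bb V=1$ and $g_1=\pm1$ almost surely.
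There $S_n^x=0$ and $\rho_{n,x}=\check\rho_{n,x}=\nu\otimes\max\{t,0\}\,dt$ for all $n$, so the
statements above are obvious. We exclude this case from now on.

\begin{corollary}\label{cor-minus}
Under {\rm (H1)--(H3)}, outside the trivial case, $W(t)\leq Ce^{-\alpha|t|}$ for some $C>0$ and
all $t\leq0$, and $0<\rho(\bb X\times(-\infty,0])<\infty$.
\end{corollary}

Theorem \ref{thm-rate} and the corollaries also hold for $\check\rho$, with $-\sigma$ in place of
$\sigma$. Indeed, the proofs use the cocycle $\sigma$ only through its continuity, the bound
$|\sigma|\leq\kappa$ and the statements of Section \ref{sec-approx}, none of which is affected by
a change of sign. For the same reason, we prove Theorem \ref{thm-main} for $\rho$ only.

\subsection{Proof strategy and organization of the paper}
We keep the final time $n$ fixed and delete the increments $Y_1,Y_2,\ldots$ one after another.
Integration in $t$ expresses $\rho_{n,x}(h)$ as the mean of a continuous functional $A_0$ of the
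path. Let $A_j$ be the same functional of the path deprived of its first $j$ increments. For
$h\in\scr H_a$, we shall see that
\[
A_j-A_{j-1}\quad\text{lies between}\quad Y_jH_{j-1}\quad\text{and}\quad Y_jH_j,
\]
where $0\leq H_0\leq H_1\leq\cdots\leq1$ and $H_j$ depends only on $Y_{j+1},\ldots,Y_n$ and $X_n$.
Since the weights $H_j$ are monotone, they can be replaced by $H_{j+p}$ at the cost of a
telescoping sum. For $p$ of order $\log n$, the weight $H_{j+p}$ is nearly uncorrelated with
$Y_j$, which is nearly centered. Finally, the mean of $H_j$ is at most of order $(n-j)^{-1/2}$.
Thus deleting a fixed proportion of the increments changes the mean of $A_0$ by
$O(n^{-1/2}\log^2n)$, and these errors are summable along the powers of two.

Section \ref{sec-approx} collects what we need about random matrices. In Section
\ref{sec-existence} we state the comparison just described, Proposition \ref{prop-key}, and derive
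all the results from it. The bound on the weights is proved in Section \ref{sec-persistence}, and
the proposition in Section \ref{sec-key}.

\subsection{Related work}
Local limit theorems for conditioned walks with independent increments can be found in
\cite{VW09}. Denisov and Wachtel \cite{DW15} built harmonic functions for killed walks by
comparing truncated expectations at successive time scales. Their method was carried over to
products of random matrices in \cite{GLP17}. Conditioned local limit theorems were then obtained
for finite Markov chains in \cite{GLL20}, using the dual chain, and for hyperbolic dynamical
systems in \cite{GQX-hyp}, where a harmonic measure takes the place of the harmonic function.

The closest work is \cite{GQX-I}, which contains the only earlier proof of Theorem \ref{thm-main}
known to us. There the reversed walk is written as a walk on the dual projective space plus a
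perturbation depending on the future. This perturbation is controlled by the regularity of the
stationary measures and approximated by functions of finitely many coordinates. The method of
\cite{DW15} is then applied, with a Berry--Esseen bound, to Markov chains of growing dimension.
None of these steps occurs here, and no result of \cite{GQX-I} or \cite{GLP17} is used. We do not
reprove the abstract result on perturbed walks \cite[Theorem 4.1]{GQX-I}; our argument bypasses it.

Several ingredients are borrowed. The change of variable in \eqref{eq-repr} is the first step of
\cite[Lemma 3.3]{GQX-I}, and the deduction of the corollaries largely follows that paper. The
comparison of time scales goes back to \cite{DW15}. Running two trajectories with the same
matrices is a standard device, see \cite{LP82,CDJ17}, and the martingale in Lemma \ref{lem-L} is
Gordin's \cite{Go69}. Proposition \ref{prop-pers} adapts an idea of Aurzada, Guillotin-Plantard
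and P\`ene \cite{AGP18} and of Lyu and Sivakoff \cite{LS19}: for stationary increments,
persistence probabilities are controlled by the expected running extremum. What we add is Lemma
\ref{lem-path} and its use in Section \ref{sec-key}.

\section{Approximation properties for the increments}\label{sec-approx}

The letters $c$ and $C$ stand for positive constants which depend only on $\mu$ and $\alpha$ and
may differ at each occurrence. We drop the superscript $x$ when the starting point is fixed. For a
family of random variables $(Z^x)_{x\in\bb X}$, we write $\bb E_\nu Z=\int\bb EZ^x\,\nu(dx)$, and
similarly $\bb P_\nu$. Under $\bb P_\nu$, the sequence $(X_k,Y_k)_{k\geq1}$ is stationary.

\subsection{Classical results}
We quote three facts.

\begin{theorem}\label{thm-classical}
Under {\rm (H1)--(H3)}, outside the trivial case, the following hold.
\begin{itemize}
\item[(i)] There is a unique $\mu$-stationary probability measure $\nu$ on $\bb X$, and
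$\bb E_\nu Y_1=\lambda_\mu=0$.
\item[(ii)] There is $\gamma>0$ such that $\bb E\,d(X_n^x,X_n^y)^\gamma\leq Ce^{-cn}$ for all
$x,y\in\bb X$ and $n\geq0$.
\item[(iii)] For every $x\in\bb X$, the sequence $S_n^x/\sqrt n$ converges in law to a centered
Gaussian variable of positive variance.
\end{itemize}
\end{theorem}

For (i), which contains Furstenberg's formula, see \cite[Chapter III]{BL85}. Assertions (ii) and
(iii) are due to Le Page \cite{LP82}; see \cite[Proposition V.2.3 and Theorem V.5.1]{BL85}. For the
positivity of the variance, see also \cite[Theorem 1.1 and Remarks 1.2]{BQ16}: when
$\dim\bb V\geq2$, the powers of a proximal element are unbounded in $\mathrm{PGL}(\bb V)$. When
$\dim\bb V=1$, (i) and (ii) are obvious and (iii) is the usual central limit theorem.

\subsection{Loss of memory of the starting point}
For $x,y\in\bb X$ and $j\geq0$, set
\[
D_j^{x,y}=\sum_{k>j}\Big(d(X_k^x,X_k^y)+|Y_k^x-Y_k^y|\Big).
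\]

\begin{proposition}\label{prop-memory}
For all $x,y\in\bb X$,
\begin{align}
\|D_j^{x,y}\|_2&\leq Ce^{-cj},\qquad j\geq0,\label{eq-D}\\
|\bb EY_j^x|&\leq Ce^{-cj},\qquad j\geq1.\label{eq-drift}
\end{align}
\end{proposition}

\begin{proof}
By Jensen's inequality, we may take $\gamma\leq\min\{1,\alpha/4\}$ in Theorem
\ref{thm-classical}(ii). The lines $x,y$ contain unit vectors $v,w$ with $\|v-w\|\leq2d(x,y)$.
Since $\|gv\|$ and $\|gw\|$ are at least $e^{-\kappa(g)}$, the quantity
$|\sigma(g,x)-\sigma(g,y)|$ is at most $2e^{2\kappa(g)}d(x,y)$. It is also at most $2\kappa(g)$.
Hence
\[
|\sigma(g,x)-\sigma(g,y)|^2\leq4\kappa(g)^{2-\gamma}e^{2\gamma\kappa(g)}d(x,y)^\gamma .
\]
As $g_k$ is independent of $(X_{k-1}^x,X_{k-1}^y)$, condition (H2) and Theorem
\ref{thm-classical}(ii) give $\bb E|Y_k^x-Y_k^y|^2\leq Ce^{-ck}$. The same bound holds for
$\bb E\,d(X_k^x,X_k^y)^2$, because $d^2\leq d^\gamma$. Minkowski's inequality yields \eqref{eq-D}.
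Since $\bb E_\nu Y_j=0$, we have $|\bb EY_j^x|\leq\sup_y\bb ED_{j-1}^{x,y}$, and \eqref{eq-drift}
follows.
\end{proof}

\section{Existence of the target measure}\label{sec-existence}

\subsection{A formula for $\rho_{n,x}$ and the comparison estimate}
For $0\leq j<n$, set
\[
M_{j,n}=\max_{j\leq k<n}(S_n-S_k).
\]
In the variable $u=t+S_n$, the two conditions $t\geq0$ and $\tau_{x,t}>n-1$ together say that
$u\geq M_{0,n}$. By Fubini's theorem, for Borel $h\geq0$,
\begin{equation}\label{eq-repr}
\rho_{n,x}(h)=\bb E\int_{M_{0,n}^x}^\infty(u-S_n^x)\,h(X_n^x,u)\,du .
\end{equation}
In particular, the marginal of $\rho_{n,x}$ on $\bb R$ has the density
\begin{equation}\label{eq-Wn}
W_{n,x}(u)=\bb E\big(u-S_n^x;\ M_{0,n}^x\leq u\big)\leq|u|+Cn .
\end{equation}
This density is non-negative and non-decreasing, since $S_n\leq M_{0,n}$.

Write $\rho_{n,\nu}=\int\rho_{n,x}\,\nu(dx)$ and $\ee_n=n^{-1/2}\log^2n$. The following estimate is
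proved in Section \ref{sec-key}.

\begin{proposition}\label{prop-key}
There are $C>0$ and an integer $m_0\geq2$ such that, for all $a\in\bb R$, $h\in\scr H_a$,
$x\in\bb X$, $m\geq m_0$ and $2m\leq n\leq4m$,
\[
|\rho_{n,x}(h)-\rho_{m,\nu}(h)|\leq C(1+|a|)\,\ee_m .
\]
\end{proposition}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-rate}]
Let $h\in\scr H_a$ and $R=1+|a|$. Integrating Proposition \ref{prop-key} against $\nu$ gives
$|\rho_{2m,\nu}(h)-\rho_{m,\nu}(h)|\leq CR\ee_m$ for $m\geq m_0$. Since
$\sum_{i\geq k}\ee_{2^i}\leq C\ee_{2^k}$ for $k\geq1$, the sequence $\rho_{2^k,\nu}(h)$ has a limit
$\rho(h)$, and $|\rho_{2^k,\nu}(h)-\rho(h)|\leq CR\ee_{2^k}$ when $2^k\geq m_0$. For $n\geq4m_0$,
apply the proposition again, with $m$ the power of two such that $2m\leq n<4m$. This proves
\eqref{eq-rate} for $n\geq4m_0$.

By \eqref{eq-Wn}, we have $\rho_{n,x}(h)\leq CR$ for $n\leq4m_0$. Combining the two bounds, we see
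that $\rho(h)\leq CR$, that $\rho_{n,x}(h)\leq CR$ for all $n$, and that \eqref{eq-rate} holds for
all $n\geq2$. Take for $h$ the tent function of $u$ with base $[a,a+1]$ and height $1$. As
$W_{n,x}$ is non-decreasing, $W_{n,x}(a)\leq2\rho_{n,x}(h)$. Therefore
\begin{equation}\label{eq-Wbound}
W_{n,x}(a)\leq C(1+|a|)\qquad(n\geq1,\ x\in\bb X,\ a\in\bb R).
\end{equation}

Now let $h$ be any continuous compactly supported function. It is a uniform limit of linear
combinations of elements of $\bigcup_a\scr H_a$, all supported in the support of $h$. Indeed,
taking positive and negative parts and a partition of unity in $u$, we may assume that $h\geq0$
and that $h$ vanishes outside some $\bb X\times[a,a+1]$. Then the functions
$(x,u)\mapsto\min_y\{h(y,u)+k\,d(x,y)\}$ are multiples of elements of $\scr H_a$, lie between $0$
and $h$, and tend uniformly to $h$ as $k\to\infty$.

By \eqref{eq-Wbound}, the mass that $\rho_{n,x}$ gives to the support of $h$ is bounded in $n$ and
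$x$. Hence $\rho_{n,x}(h)$ converges, uniformly in $x$, to a number $\rho(h)$ which does not depend
on $x$. The functional $\rho$ is linear and positive, so it is a Radon measure by the Riesz
representation theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-harm}]
Fix $x$. By \eqref{eq-Wbound} and Helly's theorem, a subsequence of $(W_{n,x})$ converges pointwise
to a non-decreasing function $W$, which also satisfies \eqref{eq-Wbound}. By dominated convergence,
$W$ is the density of the marginal of $\rho$.

Let $h$ be continuous with compact support. The Markov property gives
\[
\rho_{n+1,x}(h)=\rho_{n,x}(\one_{\{t\geq0\}}Ph).
\]
The function $Ph$ is continuous and, by (H2), bounded in modulus by a multiple of $e^{-\alpha t}$.
By \eqref{eq-Wbound}, the integral of $|Ph|$ over $\{0\leq t\leq\delta\}\cup\{t\geq1/\delta\}$
tends to $0$ with $\delta$, uniformly over the measures $\rho_{n,x}$ and $\rho$. We may therefore
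let $n\to\infty$, and we get $\rho(h)=\rho(\one_{\{t\geq0\}}Ph)$. Both sides are Radon measures
evaluated at $h$, so the identity extends to Borel functions $h\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-plus}]
Put $h_t(y,u)=h(y,u-t)$. Since $W(u)\leq C(1+|u|)$, the approximation used above reduces the first
claim to the case $h\in\scr H_a$. For fixed $n\geq2$, formula \eqref{eq-repr} and dominated
convergence give, as $t\to\infty$,
\[
\frac{\rho_{n,\nu}(h_t)}t=\bb E_\nu\int_{M_{0,n}-t}^\infty\frac{t+u-S_n}{t}\,h(X_n,u)\,du
\longrightarrow\int h(y,u)\,\nu(dy)\,du .
\]
As $h_t\in\scr H_{a+t}$, Theorem \ref{thm-rate} gives
$\limsup_{t\to\infty}t^{-1}|\rho(h_t)-\rho_{n,\nu}(h_t)|\leq C\ee_n$. Letting $n\to\infty$ proves
the first claim. For the second, take $h\geq0$ depending only on $u$, supported in $[0,1]$ and of
integral $1$, and note that $W(t)\leq\rho(h_t)\leq W(t+1)$.
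\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-minus}]
For $s\geq0$, Corollary \ref{cor-harm} and (H2) give
\[
W(-s-1)\leq\rho\big(\bb X\times(-\infty,-s]\big)
\leq\int_0^\infty\bb P\big(\kappa(g_1)\geq t+s\big)W(t)\,dt\leq Ce^{-\alpha s},
\]
which implies both upper bounds. If $\rho(\bb X\times(-\infty,0])$ were zero, Corollary
\ref{cor-harm} would make $\rho$ invariant under $P$. Then
$\int\bb P(t+S_n^y\leq0)\,\rho(dy,dt)=0$ for all $n$. The integrand tends to $1/2$ by Theorem
\ref{thm-classical}(iii), so Fatou's lemma would give $\rho=0$, contrary to Corollary
\ref{cor-plus}.
\end{proof}

\section{Bound for the probability of ending near the minimum}\label{sec-persistence}

The variable $M_{0,n}$ is the height of $S_n$ above the minimum of the earlier values of the walk.
We need to know that it is rarely small.

\begin{proposition}\label{prop-pers}
For all $R\geq1$ and $n\geq1$, we have $\bb P_\nu(M_{0,n}\leq R)\leq CR/\sqrt n$.
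\end{proposition}

The proof uses the non-decreasing process $L_n=\max_{0\leq k\leq n}(-S_k)$.

\begin{lemma}\label{lem-L}
For all $x\in\bb X$ and $n\geq1$, we have $c\sqrt n-C\leq\bb EL_n^x\leq C\sqrt n$.
\end{lemma}

\begin{proof}
By \eqref{eq-drift}, the function $\psi(x)=\sum_{j\geq1}\bb EY_j^x$ is bounded. It satisfies
$\psi(x)=\bb E(Y_1^x+\psi(X_1^x))$. Thus $S_k^x+\psi(X_k^x)$ is a martingale whose increments are
bounded in $L^2$, uniformly in $x$, and Doob's inequality gives the upper bound.

Fix $y\in\bb X$. Since $L_n^x\geq L_n^y-D_0^{x,y}$, estimate \eqref{eq-D} gives
$\bb EL_n^x\geq\sqrt n\,\bb P(S_n^y\leq-\sqrt n)-C$. The last probability has a positive limit by
Theorem \ref{thm-classical}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pers}]
We may assume $R^2\leq n$. Put $q_k=\bb P_\nu(M_{0,k}\leq R)$. This sequence is non-increasing,
because $M_{0,k+1}\geq M_{1,k+1}$ and, under $\bb P_\nu$, the variables $M_{1,k+1}$ and $M_{0,k}$
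have the same law. By Lemma \ref{lem-L}, there is an integer $1\leq r\leq CR^2$ such that
$\bb EL_r^y\geq2R$ for all $y\in\bb X$. Since $M_{0,k}=S_k+L_{k-1}$, we have
\[
L_{k+r}-L_{k-1}\geq\max_{0\leq i\leq r}(S_k-S_{k+i})-M_{0,k}.
\]
Given $g_1,\ldots,g_k$, the maximum on the right has mean at least $2R$. The left side is
non-negative, so integrating over the event $\{M_{0,k}\leq R\}$ gives
$\bb E_\nu(L_{k+r}-L_{k-1})\geq Rq_k$. Summing over $1\leq k\leq n$, we obtain
\[
nRq_n\leq\sum_{k=1}^n\bb E_\nu(L_{k+r}-L_{k-1})\leq(r+1)\,\bb E_\nu L_{n+r}\leq CR^2\sqrt n .
\qedhere
\]
\end{proof}

\section{Comparison of two time scales}\label{sec-key}

It remains to prove Proposition \ref{prop-key}. Fix $h\in\scr H_a$ and put $R=1+|a|$. For
$0\leq j<n$, define
\[
H_{j,n}=\int_{M_{j,n}}^\infty h(X_n,u)\,du,\qquad
A_{j,n}=\int_{M_{j,n}}^\infty(u-S_n+S_j)\,h(X_n,u)\,du .
\]
Both are functions of $Y_{j+1},\ldots,Y_n$ and $X_n$. Since $M_{j,n}$ is non-increasing in $j$,
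\[
0\leq H_{0,n}\leq H_{1,n}\leq\cdots\leq H_{n-1,n}\leq1 .
\]
Set $b_k=\bb E_\nu H_{0,k}$. By \eqref{eq-repr} and stationarity,
\begin{equation}\label{eq-means}
\bb EA_{0,n}^x=\rho_{n,x}(h),\qquad\bb E_\nu A_{j,n}=\rho_{n-j,\nu}(h),\qquad
\bb E_\nu H_{j,n}=b_{n-j}.
\end{equation}
As $H_{0,k}$ vanishes when $M_{0,k}>R$, Proposition \ref{prop-pers} gives
\begin{equation}\label{eq-b}
b_k\leq CR/\sqrt k .
\end{equation}

\subsection{Deleting the first increments}
The following inequality holds for every path.

\begin{lemma}\label{lem-path}
For integers $l\geq1$ and $p\geq0$ with $l+p<n$,
\[
\bigg|A_{l,n}-A_{0,n}-\sum_{j=1}^lY_jH_{j+p,n}\bigg|
\leq(p+1)\,H_{l+p,n}\max_{1\leq j\leq l}|Y_j| .
\]
\end{lemma}

\begin{proof}
We omit the index $n$ from $A$, $H$ and $M$. For $1\leq j\leq l$, the definitions give
\[
A_j-A_{j-1}=Y_jH_{j-1}+\int_{M_j}^{M_{j-1}}(u-S_n+S_j)\,h(X_n,u)\,du .
\]
Now $M_{j-1}=\max\{M_j,S_n-S_{j-1}\}$ and $M_j\geq S_n-S_j$. So $M_j<u<M_{j-1}$ implies
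$S_n-S_j<u<S_n-S_{j-1}$, that is, $0<u-S_n+S_j<Y_j$. The integral therefore lies between $0$ and
$Y_j(H_j-H_{j-1})$. In other words, $A_j-A_{j-1}=Y_j\theta_j$ for some
$\theta_j\in[H_{j-1},H_j]$, and consequently
\[
|A_j-A_{j-1}-Y_jH_{j+p}|\leq|Y_j|\,(H_{j+p}-H_{j-1}).
\]
We sum over $j$ and use
\[
\sum_{j=1}^l(H_{j+p}-H_{j-1})=\sum_{i=0}^p(H_{l+i}-H_i)\leq(p+1)H_{l+p}.\qedhere
\]
\end{proof}

Once many increments have been deleted, the starting point no longer matters.

\begin{lemma}\label{lem-forget}
There are $c_0,C>0$, independent of $a$ and $h$, such that for all $x\in\bb X$ and $0\leq j<n$,
\begin{align}
|\bb EH_{j,n}^x-b_{n-j}|&\leq Ce^{-c_0j},\label{eq-forget-H}\\
|\bb EA_{j,n}^x-\rho_{n-j,\nu}(h)|&\leq CRn\,e^{-c_0j}.\label{eq-forget-A}
\end{align}
\end{lemma}

\begin{proof}
Put $f^x(u)=\one_{\{u\geq M_{j,n}^x\}}h(X_n^x,u)$ and $Z^x=S_n^x-S_j^x$, so that
$H_{j,n}^x=\int f^x(u)\,du$ and $A_{j,n}^x=\int(u-Z^x)f^x(u)\,du$. Since $h\in\scr H_a$, the
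function $f^x$ vanishes outside $[-R,R]$, and for $y\in\bb X$,
\[
\int|f^x(u)-f^y(u)|\,du\leq|M_{j,n}^x-M_{j,n}^y|+d(X_n^x,X_n^y)\leq D_j^{x,y}.
\]
Also $|Z^x-Z^y|\leq D_j^{x,y}$. Hence
\[
|H_{j,n}^x-H_{j,n}^y|\leq D_j^{x,y},\qquad|A_{j,n}^x-A_{j,n}^y|\leq(1+R+|Z^y|)\,D_j^{x,y}.
\]
Take expectations, using \eqref{eq-D}, the Cauchy--Schwarz inequality and $\|Z^y\|_2\leq Cn$. Then
integrate against $\nu(dy)$ and apply \eqref{eq-means}.
\end{proof}

\subsection{Proof of the comparison estimate}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $l=n-m\in[m,3m]$ and $p=\lceil2\log m/\min\{c_0,\alpha\}\rceil$, so that $e^{-c_0p}$ and
$e^{-\alpha p}$ are at most $m^{-2}$. Choose $m_0$ so that $p\leq m/2$ for $m\geq m_0$. Then
$n-j-p\geq m/2$ for $j\leq l$, and \eqref{eq-b} gives
\begin{equation}\label{eq-b2}
b_{n-j-p}\leq CR/\sqrt m,\qquad1\leq j\leq l .
\end{equation}
Fix the starting point $x$. By Lemma \ref{lem-path} and \eqref{eq-means},
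\begin{equation}\label{eq-split}
|\bb EA_{l,n}-\rho_{n,x}(h)|\leq\sum_{j=1}^l\big|\bb E(Y_jH_{j+p,n})\big|
+(p+1)\,\bb E\Big(H_{l+p,n}\max_{1\leq j\leq l}|Y_j|\Big).
\end{equation}

Given $g_1,\ldots,g_j$, the variable $H_{j+p,n}$ has the law of $H_{p,n-j}^y$ with $y=X_j$. By
\eqref{eq-forget-H}, its conditional mean differs from the constant $b_{n-j-p}$ by at most
$Cm^{-2}$. Together with \eqref{eq-drift} and \eqref{eq-b2}, this gives
\[
\sum_{j=1}^l\big|\bb E(Y_jH_{j+p,n})\big|
\leq\sum_{j=1}^l\Big(|\bb EY_j|\,b_{n-j-p}+Cm^{-2}\,\bb E|Y_j|\Big)\leq\frac{CR}{\sqrt m}.
\]

For the last term of \eqref{eq-split}, we use $H_{l+p,n}\leq1$ and
$\max_{j\leq l}|Y_j|\leq p+\sum_{j=1}^l(\kappa(g_j)-p)^+$. By \eqref{eq-forget-H}, \eqref{eq-b2}
and (H2),
\[
\bb E\Big(H_{l+p,n}\max_{1\leq j\leq l}|Y_j|\Big)
\leq p\,\big(b_{n-l-p}+Ce^{-c_0(l+p)}\big)+Cl\,e^{-\alpha p}\leq\frac{CRp}{\sqrt m}.
\]
The right side of \eqref{eq-split} is thus at most $CRp^2/\sqrt m\leq CR\ee_m$. Finally, by
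\eqref{eq-forget-A},
\[
|\bb EA_{l,n}-\rho_{m,\nu}(h)|\leq CRm\,e^{-c_0m}\leq CR\ee_m .
\]
Adding the last two estimates proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP18} F. Aurzada, N. Guillotin-Plantard and F. P\`ene,
Persistence probabilities for stationary increment processes,
\emph{Stochastic Process. Appl.} 128 (2018); arXiv:1606.00236.

\bibitem{BQ16} Y. Benoist and J.-F. Quint,
Central limit theorem for linear groups,
\emph{Ann. Probab.} 44 (2016), 1308--1340.

\bibitem{BL85} P. Bougerol and J. Lacroix,
\emph{Products of random matrices with applications to Schr\"odinger operators}, Part A,
Birkh\"auser, Boston, 1985.

\bibitem{CDJ17} C. Cuny, J. Dedecker and C. Jan,
Limit theorems for the left random walk on $\mathrm{GL}_d(\bb R)$,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 1839--1865.

\bibitem{DW15} D. Denisov and V. Wachtel,
Random walks in cones,
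\emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{Go69} M. I. Gordin,
The central limit theorem for stationary processes,
\emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem{GLL20} I. Grama, R. Lauvergnat and \'E. Le Page,
Conditioned local limit theorems for random walks defined on finite Markov chains,
\emph{Probab. Theory Related Fields} 176 (2020), 669--735.

\bibitem{GLP17} I. Grama, \'E. Le Page and M. Peign\'e,
Conditioned limit theorems for products of random matrices,
\emph{Probab. Theory Related Fields} 168 (2017), 601--639.

\bibitem{GQX-hyp} I. Grama, J.-F. Quint and H. Xiao,
Conditioned limit theorems for hyperbolic dynamical systems, arXiv:2110.09838.

\bibitem{GQX-I} I. Grama, J.-F. Quint and H. Xiao,
Conditioned random walks on linear groups I: construction of the target harmonic measure,
arXiv:2410.05812.

\bibitem{GQX-II} I. Grama, J.-F. Quint and H. Xiao,
Conditioned random walks on linear groups II: local limit theorems, arXiv:2410.05897.

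\bibitem{LP82} \'E. Le Page,
Th\'eor\`emes limites pour les produits de matrices al\'eatoires,
in \emph{Probability measures on groups}, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem{LS19} H. Lyu and D. Sivakoff,
Persistence of sums of correlated increments and clustering in cellular automata,
\emph{Stochastic Process. Appl.} 129 (2019); arXiv:1706.08117.

\bibitem{VW09} V. A. Vatutin and V. Wachtel,
Local probabilities for random walks conditioned to stay positive,
\emph{Probab. Theory Related Fields} 143 (2009), 177--217.

\end{thebibliography}

\end{document}
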